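\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SH}{\mathfrak h}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The $(1,3)$ theta divisor: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By counting $2$-torsion points, we give a short proof of the theorem of
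Bor\'owka and Sankaran that a general $(1,3)$-polarised abelian surface
$A$ carries a smooth hyperelliptic curve of genus~$4$, unique up to
translation, and we determine the exceptional surfaces. We also show
that their second main theorem, according to which $A$ and its dual are
complementary subvarieties of the Jacobian of this curve, is false, and
we prove a corrected version.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

On a complex abelian surface $A$ with a polarisation of type $(1,3)$
there is a curve $C_A$ of arithmetic genus~$4$ that passes through ten
of the sixteen $2$-torsion points. Its translates by $2$-torsion points
give sixteen of the lines on the Kummer quartics studied by
I.~Naruki~\cite{N} and by W.~Barth and I.~Nieto~\cite{BN}.
P.~Bor\'owka and G.K.~Sankaran~\cite{BS} named it the $(1,3)$ theta
divisor and stated two main theorems about it. The first
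\cite[Theorem~3.7]{BS} says that, for general $A$, the curve $C_A$ is
smooth and hyperelliptic and is the only such curve up to translation.
The second \cite[Theorem~3.8]{BS}, which they single out as their main
result, says that a smooth hyperelliptic curve $C$ of genus~$4$ is the
$(1,3)$ theta divisor of $A$ exactly when $JC$ contains $A$ and the dual
surface $\hat A$ as complementary $(1,3)$-polarised subvarieties.

Here we give a simpler proof of the first theorem, in a sharper form.
We do not prove the second as stated, because it is false. One of its
implications holds, and we prove it. For the other we give explicit
counterexamples, and we show that it fails for a very general~$A$, even
up to isogeny. We know of no earlier correction.

The proof of the first theorem in~\cite{BS} uses Andreotti--Mayer theory
for smoothness. For uniqueness it passes through the Jacobian and uses
the classification of symmetric line bundles by characteristic, with the
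dimensions of their spaces of even and odd sections. The later
treatments by K.~Honigs and P.P.~Sarmah~\cite{HS} and by Bor\'owka,
P.~Grossi and A.~Shatsila~\cite{BGS} also rest on this classification.
We keep the odd theta function of~\cite{BS}. Two other devices that we
use appear in~\cite[Sections~2 and~3]{BGS}: applying the Hurwitz formula
to a normalisation, and comparing common $2$-torsion points with an
intersection number. The new step is to average over translations. Two
sets of ten points in a group of order sixteen can be translated so as
to share at least seven points, whereas the curves have intersection
number six. This makes the classification unnecessary.

Section~\ref{sect:prelim} supplies the ten points, both on $C_A$ and on
an arbitrary hyperelliptic curve. In Section~\ref{sect:main} we first
prove existence and uniqueness (Theorem~\ref{thm:unique}); the
exceptions are exactly the surfaces containing an elliptic curve of
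degree at most~$2$. We then prove what survives of the second theorem
(Theorem~\ref{thm:jacobian}), and finish with the counterexamples
(Proposition~\ref{prop:example} and Theorem~\ref{thm:notdual}). No
result of~\cite{BS} is assumed.

\section{Preliminaries}\label{sect:prelim}

We work over $\CC$ and refer to~\cite{BL} for the basic theory of
abelian varieties. Throughout, $(A,H)$ is a $(1,3)$-polarised abelian
surface; equivalently, $H\in\NS(A)$ is ample and $H^2=6$. A property
holds for a \emph{general} surface if it holds on a dense Zariski open
subset of the moduli space, and for a \emph{very general} surface if it
holds outside a countable union of locally closed analytic subsets of
positive codimension.

\subsection{Theta functions}

Write $A=\CC^2/(Z\ZZ^2+\Delta\ZZ^2)$, where $\Delta=\diag(1,3)$ and
$Z\in\SH_2$ is a period matrix of $(A,H)$. Put
\[
\theta_\pm(v)=\sum_{n\in\ZZ^2\pm(0,1/3)}
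\exp(\pi i\,{}^tnZn+2\pi i\,{}^tnv),
\qquad \theta_A=\theta_--\theta_+.
\]
The function $\theta_A$ is odd, because $\theta_+(-v)=\theta_-(v)$, and
non-zero, because the two Fourier series have no frequency in common.
Shifting the index of summation gives
\begin{equation}\label{eq:period}
\theta_A(v+Za+\Delta b)=\exp(-\pi i\,{}^taZa-2\pi i\,{}^tav)\,\theta_A(v)
\qquad (a,b\in\ZZ^2).
\end{equation}
This is the classical factor of automorphy of a line bundle $L_0$ of
class~$H$: see \cite[Section~8.5]{BL}.

\begin{definition}[\cite{BS}]
The \emph{$(1,3)$ theta divisor} $C_A\in|L_0|$ is the divisor of zeros
of~$\theta_A$.
\end{definition}

\begin{lemma}\label{lem:ten}
The divisor $C_A$ is invariant under $-1$ and contains at least ten
points of~$A[2]$.
\end{lemma}
\begin{proof}
Invariance holds because $\theta_A$ is odd. Let $\lambda=Za+\Delta b$
with $a,b\in\{0,1\}^2$. Taking $v=-\lambda/2$ in~\eqref{eq:period}, we
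get
\[
\theta_A(\lambda/2)=-(-1)^{a_1b_1+a_2b_2}\,\theta_A(\lambda/2).
\]
So $\theta_A(\lambda/2)=0$ whenever $a_1b_1=a_2b_2$, which happens for
$3\cdot3+1\cdot1=10$ pairs $(a,b)$.
\end{proof}

\subsection{Embedded curves}

Hyperelliptic curves are understood to have genus at least~$2$. The next
lemma is well known.

\begin{lemma}\label{lem:weierstrass}
Let $C\subset A$ be a smooth hyperelliptic curve of genus~$g$,
translated so that one Weierstrass point is at~$0$. Then $C\cap A[2]$
consists of the $2g+2$ Weierstrass points.
\end{lemma}
\begin{proof}
Let $\iota$ be the hyperelliptic involution. The map $P\mapsto P+\iota
P$ from $C$ to $A$ factors through $\PP^1$, so it is constant, and it
vanishes at~$0$. Hence $\iota P=-P$ for all~$P$.
\end{proof}

The \emph{degree} of a curve $D\subset A$ is $H\cdot D$. Recall that an
integral curve $D$ has arithmetic genus $1+D^2/2$, that $D^2\ge0$, and
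that $D^2=0$ only if $D$ is a translate of an elliptic subgroup. Thus the
Hodge index inequality $6D^2\le(H\cdot D)^2$ shows that
\begin{equation}\label{eq:hodge}
\text{every integral curve of degree at most $3$ is elliptic.}
\end{equation}

\begin{definition}
We call $(A,H)$ \emph{special} if it contains an elliptic curve of
degree at most~$2$.
\end{definition}

A general surface is not special. Indeed, let $E$ be an elliptic
subgroup of degree at most~$2$ and $F$ the complementary one. Then
$E\cap F\subset E[2]$, so $A$ is the quotient of $E\times F$ by a group
of at most four $2$-torsion points, and $H$ pulls back to a product
polarisation of self-intersection at most~$24$. Such surfaces lie in
finitely many algebraic families of dimension~$2$, while the moduli
space is irreducible of dimension~$3$.

\section{The $(1,3)$ theta divisor and its Jacobian}\label{sect:main}

\subsection{Existence and uniqueness}

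\begin{theorem}\label{thm:unique}
If $(A,H)$ is not special, then $C_A$ is a smooth hyperelliptic curve of
genus~$4$, and every smooth hyperelliptic curve of class $H$ is a
translate of~$C_A$. If $(A,H)$ is special, then there is no smooth
hyperelliptic curve of class~$H$.
\end{theorem}
\begin{proof}
Suppose that $(A,H)$ is not special. By Lemma~\ref{lem:ten} we can fix a
set $S\subset C_A\cap A[2]$ of ten points.

\emph{The divisor $C_A$ is integral.} It has degree~$6$, and
by~\eqref{eq:hodge} each component has degree at least~$3$. If it were
not integral, it would be a sum of two curves of degree~$3$, both
elliptic. But each of these contains at most four points of $A[2]$, and
$4+4<10$.

\emph{It is smooth and hyperelliptic.} Let $g$ be the genus of its
normalisation and $s$ the number of points of $S$ at which it is
singular, so that $g\le4-s$. The map $-1$ induces a non-trivial
involution of the normalisation with at least $10-s$ fixed points. If
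the quotient has genus~$g'$, the Hurwitz formula gives
\[
10-s\le 2g+2-4g'\le 10-2s-4g'.
\]
Hence $s=g'=0$ and $g=4$. As the arithmetic genus is also~$4$, the curve
$C_A$ is smooth, and it is a double cover of~$\PP^1$.

\emph{It is unique.} Let $C$ be a smooth hyperelliptic curve of
class~$H$. It has genus~$4$, so by Lemma~\ref{lem:weierstrass} we may
assume that $W=C\cap A[2]$ has ten elements. Then
\[
\sum_{t\in A[2]}\#\big(S\cap(W+t)\big)=\#S\cdot\#W=100>16\cdot 6.
\]
So for some $t$ the integral curves $C_A$ and $C+t$ have at least seven
points in common. Their intersection number is~$6$, so they coincide.

Finally, let $(A,H)$ be arbitrary, suppose that $C$ and $W$ as above
exist, and let $E\subset A$ be an elliptic subgroup. One of the four
cosets of $E[2]$ in $A[2]$ contains at least three points of~$W$. So
some translate of $E$ meets $C$ in at least three points, and $H\cdot
E\ge3$. Thus $(A,H)$ is not special.
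\end{proof}

\begin{corollary}\label{cor:nine}
Suppose that $(A,H)$ is not special.
\begin{itemize}
\item[(i)] No non-zero translation preserves $C_A$, and $|L_0|$ contains
exactly nine smooth hyperelliptic curves.
\item[(ii)] If $\NS(A)=\ZZ H$, as it is for a very general surface, then
every smooth hyperelliptic curve in $A$, of any genus, is a translate
of~$C_A$.
\end{itemize}
\end{corollary}
\begin{proof}
The curve $C_A+t$ lies in $|L_0|$ exactly when $t$ lies in the kernel of
the polarisation, which is isomorphic to $(\ZZ/3\ZZ)^2$. If $C_A+t=C_A$,
then $t$ also permutes the Weierstrass points, so $t\in A[2]$ and hence
$t=0$. This gives~(i). For~(ii), a smooth hyperelliptic curve of class
$nH$ has $6n^2+4$ Weierstrass points. By Lemma~\ref{lem:weierstrass}
this number is at most~$16$, so $n=1$.
\end{proof}

\begin{remark}
The number nine agrees with \cite[Table~1]{BOPY}, as was noted
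in~\cite{BS}. The exceptions in Theorem~\ref{thm:unique} should be
compared with~\cite{HNS}, where the Kummer surface is shown to embed as
a smooth quartic unless $A$ is a product or bielliptic.

The averaging argument proves uniqueness in a given class, on any
abelian surface, whenever $(2g+2)^2>16(2g-2)$, that is, whenever
$g\ne3$. For $g=5$ it gives the uniqueness theorem of Bor\'owka and
A.~Ortega~\cite{BO} with no degeneration and no generality assumption.
\end{remark}

\subsection{Jacobian of $C_A$}

For a smooth curve $C$, identify the lattices of $JC=\Pic^0(C)$ and
$\hat A=\Pic^0(A)$ with $H^1(C,\ZZ)$ and $H^1(A,\ZZ)$. Up to a common
sign convention, the principal polarisation and the dual polarisation
are the alternating forms
\[
\Theta(\alpha,\beta)=\int_C\alpha\wedge\beta,\qquad
\hat H(\alpha,\beta)=\int_A\alpha\wedge\beta\wedge H.
\]
Writing $H=x_1\wedge y_1+3x_2\wedge y_2$ in a basis of $H^1(A,\ZZ)$, one
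sees that $\hat H$ is the usual dual polarisation of
\cite[Section~14.4]{BL}: it has type $(1,3)$ and its dual is~$H$. We say
that $JC$ \emph{contains} $(\hat A,\hat H)$ if there is an injective
homomorphism $\hat A\to JC$ that pulls $\Theta$ back to~$\hat H$.

The following theorem is the correct part of \cite[Theorem~3.8]{BS}:
compare \cite[Proposition~3.6]{BS}. The equivalence in the first
paragraph of the proof is due to Ch.~Birkenhake and H.~Lange (see
\cite[Proposition~2.8]{BS}).

\begin{theorem}\label{thm:jacobian}
Let $C$ be a smooth hyperelliptic curve of genus~$4$. Then $JC$ contains
$(\hat A,\hat H)$ if and only if $C\cong C_A$. In that case the
complementary abelian subvariety $K$ is the kernel of the induced map
$JC\to A$. It has type $(1,3)$, and $C$ is also the $(1,3)$ theta
divisor of~$\hat K$.
\end{theorem}
\begin{proof}
By duality and the universal property of $JC$, every homomorphism $\hat
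A\to JC$ is of the form $f^*$ for a morphism $f\colon C\to A$. It pulls
$\Theta$ back to the form
\[
(\alpha,\beta)\longmapsto\int_C f^*\alpha\wedge f^*\beta
=\int_A\alpha\wedge\beta\wedge f_*[C].
\]
Since $H^2(A,\ZZ)=\bigwedge^2H^1(A,\ZZ)$, Poincar\'e duality shows that
this form equals $\hat H$ if and only if $f_*[C]=H$.

If $JC$ contains $(\hat A,\hat H)$, we therefore obtain $f$ with
$f_*[C]=H$. As $H$ is primitive, $f$ is birational onto its image. The
image has arithmetic genus $4=g(C)$, so $f$ is an embedding, and $f(C)$
is a translate of $C_A$ by Theorem~\ref{thm:unique}.

Conversely, let $f$ embed $C$ as $C_A$. By the Lefschetz theorem for a
smooth ample divisor, $H_1(C,\ZZ)\to H_1(A,\ZZ)$ is surjective. So
$JC\to A$ is surjective with connected kernel, and its dual $f^*$ is
injective. By the first paragraph, $JC$ contains $(\hat A,\hat H)$.

The connected kernel is, by definition, the subvariety complementary to
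$f^*(\hat A)$. In a principally polarised abelian variety, complementary
subvarieties of equal dimension have the same type
\cite[Corollary~12.1.5]{BL}. So $K$ has type $(1,3)$, and the
equivalence just proved applies to $\hat K$ in place of~$A$.
\end{proof}

The remaining assertion of \cite[Theorem~3.8]{BS} is that $JC_A$
contains $A$ as a complement to~$\hat A$. It would make $JC_A$ isogenous
to $A\times\hat A$. By the uniqueness in Poincar\'e's reducibility
theorem, such an isogeny exists if and only if $K$ is isogenous to~$A$.
We now show that it need not exist.

\subsection{Quotients of a product of elliptic curves}

Let $\zeta=\exp(2\pi i/3)$ and $F=\CC/\ZZ[\zeta]$. The point
$q=1/(1-\zeta)\in F$ has order~$3$ and is fixed by~$\zeta$. Let $E$ be
any elliptic curve not isogenous to~$F$, for instance $\CC/\ZZ[i]$, and
let $p\in E$ have order~$3$. Put
\[
A=(E\times F)/\langle(p,q)\rangle.
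\]
The curves $E$ and $F$ embed in $A$, where they meet transversally in
three points. The effective class $H=[E]+[F]$ therefore has $H^2=6$, and
so it is a polarisation of type $(1,3)$.

\begin{proposition}\label{prop:example}
For this surface, $C_A$ is a smooth hyperelliptic curve of genus~$4$ and
$JC_A$ is not isogenous to $A\times\hat A$.
\end{proposition}
\begin{proof}
An elliptic subgroup of $A$ other than $E$ and $F$ would be isogenous to
both $A/F$ and $A/E$, and hence to both $E$ and~$F$. So there is none.
As $H\cdot E=H\cdot F=3$, the surface is not special, and
Theorem~\ref{thm:unique} applies to $C=C_A$.

The automorphism $(1,\zeta)$ of $E\times F$ fixes $(p,q)$, so it induces
an automorphism $\sigma$ of $(A,H)$ of order~$3$. By uniqueness,
$\sigma(C)=C+t$ for some $t\in A$. Thus $\tau(x)=\sigma(x)-t$
preserves~$C$. Its cube is a translation, hence the identity by
Corollary~\ref{cor:nine}(i). The surjection $JC\to A$ intertwines the
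induced automorphism $\tau_*$ of $JC$ with~$\sigma$. In particular
$\tau|_C$ has order~$3$, the kernel $K$ is preserved by $\tau_*$, and
\[
0\longrightarrow T_0K\longrightarrow T_0JC\longrightarrow
T_0A\longrightarrow0
\]
is an exact sequence of representations of $\ZZ/3\ZZ$.

Since $\tau$ permutes the ten Weierstrass points of $C$, it fixes at
least one of them. If $h$ is the genus of $C/\langle\tau\rangle$, the
Hurwitz formula gives $6\ge3(2h-2)+2$, so $h\le1$. Now $h$ is the
dimension of the invariant part of $T_0JC=H^0(C,\omega_C)^*$, and $T_0A$
already contains the line $T_0E$ of invariant vectors. Therefore $T_0K$
has no non-zero invariant vector.

Suppose that $K$ is isogenous to $A$, and so to $E\times F$. Then $K$
contains exactly one elliptic subgroup $E'$ isogenous to~$E$. It is
preserved by $\tau_*$, which acts non-trivially on $T_0E'$. Thus $E'$
has a group automorphism of order~$3$, which forces $E'\cong F$. This
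contradicts the choice of~$E$.
\end{proof}

\subsection{The very general surface}

\begin{theorem}\label{thm:notdual}
For a very general $(1,3)$-polarised surface $A$, the Jacobian $JC_A$ is
not isogenous to $A\times\hat A$. In particular, it does not contain $A$
and $\hat A$ as complementary abelian subvarieties.
\end{theorem}
\begin{proof}
Let $U\subset\SH_2$ be the set of period matrices for which $C_A$ is
smooth. It is non-empty by Proposition~\ref{prop:example}. Its
complement is the image of the analytic set $\{\theta_A=d_v\theta_A=0\}$
under the proper map from the universal abelian surface to~$\SH_2$, so
it is a closed analytic subset. Hence $U$ is open and connected, and the
curves $C_A$ form a smooth family over it.

On the universal cover $\widetilde U$, the spaces $H^1(A\times A,\QQ)$
and $H^1(C_A,\QQ)$ are constant, and the subspaces $H^{1,0}$ of their
complexifications vary holomorphically. For each linear isomorphism
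\[
\varphi\colon H^1(A\times A,\QQ)\longrightarrow H^1(C_A,\QQ),
\]
the points at which $\varphi$ carries $H^{1,0}$ into $H^{1,0}$ form a
closed analytic subset $Y_\varphi\subset\widetilde U$. The union of
these countably many subsets is exactly the locus where $JC_A$ is
isogenous to $A\times A$, or equivalently to $A\times\hat A$. By
Proposition~\ref{prop:example}, some point of $\widetilde U$ lies in
none of them. As $\widetilde U$ is connected, every $Y_\varphi$ has
positive codimension.
\end{proof}

\begin{remark}
The failure can also be seen, independently of
Proposition~\ref{prop:example}, near a special surface. Let $T$ be a
bielliptic curve of genus~$2$, let $A=JT$, and let $E\subset A$ be an
elliptic curve with $E\cdot T=2$. Then $H=[T]+[E]$ has type $(1,3)$. Some
translate $E'$ of $E$ contains three of the ten points of
Lemma~\ref{lem:ten}, so it is a component of $C_A$, and $C_A=E'+T'$ with
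$T'$ a symmetric translate of~$T$. These two curves contain four and six
points of $A[2]$, so they share none, and they meet transversally in two
points~$\pm x$. Thus $C_A$ is a stable curve whose dual graph has a
cycle. As non-special surfaces approach this one, their Jacobians $JC_A$
degenerate, while the products $A\times\hat A$ do not.
\end{remark}

\begin{remark}
The proof of \cite[Theorem~3.8]{BS} uses the two sets of sixteen
disjoint lines on the Kummer quartic. The double covers branched along
them are blow-ups of $A$ and of~$\hat A$. The proof obtains $C_A\cong
C_{\hat A}$ from an involution that is said to exchange the two sets.
However, an automorphism of the quartic that did so would lift to the
double covers and give $A\cong\hat A$. This is impossible when
$\End(A)=\ZZ$, because $\Hom(A,\hat A)$ is then generated by the
polarising isogeny, which has degree~$9$.
\end{remark}

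By Theorems~\ref{thm:unique} and~\ref{thm:jacobian}, the assignment
$A\mapsto\hat K$ is an involution on the set of isomorphism classes of
non-special $(1,3)$-polarised surfaces, and it preserves the
curve~$C_A$. By Theorem~\ref{thm:notdual} it is neither the identity nor
dualisation, and it does not even preserve isogeny classes. It would be
interesting to describe it explicitly, for instance in the coordinates
of~\cite{BN}, and to find the surfaces for which $K$ is isomorphic
to~$A$.

\end{document}
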